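\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\grmod}{grmod}
\newcommand{\uaut}{\underline{\rm aut}^r}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vps}{\varepsilon}

\title[Graded Morita invariance of quantum-symmetric equivalence]
{A short proof of the graded Morita invariance of quantum-symmetric equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Nguyen, Vashaw, Veerapen and Wang proved that graded Morita equivalent
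$m$-homogeneous algebras are quantum-symmetrically equivalent. We give a short
proof, by realizing every Zhang twist through an explicit 2-cocycle on a skew
Laurent ring over the representative functions of a group. The proof uses no
generators or relations, so it covers all connected graded algebras finitely
generated in degree one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A graded algebra can have few automorphisms and still admit many coactions of
Hopf algebras. These coactions are its quantum symmetries, and Manin showed how
to gather them into one object.

\begin{defn}\cite{Manin}
Let $A$ be a locally finite $\ZZ$-graded algebra. A \emph{graded coaction} of a
Hopf algebra $H$ on $A$ is a right comodule algebra structure
$\rho\colon A\to A\otimes H$ with $\rho(A_n)\subseteq A_n\otimes H$ for all $n$.
The \emph{universal quantum group} $\uaut(A)$ is a Hopf algebra with a graded
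coaction $\rho_A$ on $A$ such that every graded coaction
$\rho\colon A\to A\otimes H$ equals $(\id\otimes u)\rho_A$ for exactly one Hopf
algebra map $u\colon\uaut(A)\to H$.
\end{defn}

For its existence in this generality, see
\cite[Theorem 3.16 and Example 4.8]{AGV}. Raedschelders and Van den Bergh
\cite{RV} found that, when $A$ is Koszul and Artin--Schelter regular, the
monoidal category of $\uaut(A)$-comodules depends only on the global dimension
of $A$. This led Huang, Nguyen, Ure, Vashaw, Veerapen and Wang to the following
notion, which has since been studied for superpotential algebras in
\cite{HNVVW2}.

\begin{defn}\cite[Definition A]{HNUVVW}
Two connected graded algebras $A$ and $B$, finitely generated in degree one, are
\emph{quantum-symmetrically equivalent} if some monoidal equivalence
$\comod(\uaut(A))\to\comod(\uaut(B))$ takes the comodule algebra $A$ to the
comodule algebra $B$, up to isomorphism.
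\end{defn}

The main theorem of \cite{HNVVW} says that graded Morita equivalence implies
quantum-symmetric equivalence for \emph{$m$-homogeneous} algebras, that is, when
all defining relations have the same degree $m\geq2$. At the end of that paper,
the authors speculate that the restriction on the relations is unnecessary. Our
aim is to give a simpler proof of their theorem. The proof also removes the
restriction.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be connected graded algebras finitely generated in degree one,
for instance $m$-homogeneous algebras. If $\grmod(A)$ and $\grmod(B)$ are
equivalent, then $A$ and $B$ are quantum-symmetrically equivalent.
\end{thm}

As in \cite{HNVVW}, a theorem of Zhang \cite{Zhang} reduces the problem to
showing that a twist by a twisting system is a twist by a 2-cocycle. For the
powers of one automorphism of an $m$-homogeneous algebra, this was done in
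\cite[Theorem 2.3.3]{HNUVVW}. For general twisting systems, the only earlier
proof we know is that of \cite{HNVVW}. It carries the system to the Koszul dual,
then to Manin's bullet product, and then through a presentation of the Hopf
envelope. We skip these three steps by writing the cocycle on an elementary Hopf
algebra $K$ that coacts on $A$. The universal property then transfers it to
$\uaut(A)$.

Several of the ingredients have earlier sources. Lemma \ref{lem:group} is a form
of Sierra's description of twisting systems by $\ZZ$-algebras
\cite[Proposition 4.2]{Sierra}. Crossed product Hopf algebras, and coactions
that record the degree in a group element, are the basis of the graded twisting
of Bichon, Neshveyev and Yamashita \cite[\S2.2]{BNY1}, \cite[\S1.2]{BNY2}, who
also relate adjoint actions to cocycle twists. The shape of our cocycle follows
\cite[Proposition 4.5]{HNVVW}. Lemma \ref{lem:universal} is essentially
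\cite[Theorem 2.2.3]{HNUVVW}. What we add is to form the crossed product from the
automorphism group of the $\ZZ$-algebra and its shift. Both lemmas are proved
below, and the argument relies on no result of \cite{HNUVVW} or \cite{HNVVW}.

\subsection*{Conventions}
Algebras, categories and functors are linear over an arbitrary field $\kk$. A
$\ZZ$-graded algebra $A$ is \emph{locally finite} if each $A_n$ is
finite-dimensional, and \emph{connected} if $A=\kk\oplus A_1\oplus A_2\oplus\cdots$.
The letters $a,b$ denote homogeneous elements, and $|a|$ is the degree of $a$.
We write $\grmod(A)$ for the category of graded right $A$-modules with
degree-preserving maps, and $\comod(H)$ for that of right $H$-comodules.
Coproducts and coactions are written $x\mapsto\sum x_{(1)}\otimes x_{(2)}$ and
$v\mapsto\sum v_{(0)}\otimes v_{(1)}$. Where an arXiv number is listed, statement
numbers refer to the arXiv version.

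%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From twisting systems to a coacting Hopf algebra}\label{sect:K}

In this section, $A$ is any locally finite $\ZZ$-graded algebra. The sequences
$g=(g_i)_{i\in\ZZ}$ of degree-preserving linear bijections $g_i\colon A\to A$
form a group $P$ under termwise composition. Let $e$ be its identity element, and
let $s$ be its shift automorphism, $s(g)_i=g_{i+1}$.

A \emph{twisting system} of $A$ is an element $\tau\in P$ for which the product
$a\cdot_\tau b:=a\,\tau_{|a|}(b)$ satisfies
\begin{equation}\label{eq:tau}
\tau_i(a\cdot_\tau b)=\tau_i(a)\,\tau_{i+|a|}(b)\qquad\text{for all }i,a,b.
\end{equation}
The graded algebra $A^\tau=(A,\cdot_\tau)$ is the \emph{Zhang twist} of $A$. We
always take $\tau_0=\id$, which can be arranged without changing the isomorphism
class of $A^\tau$ \cite[Proposition 2.4]{Zhang}.

Let $G$ be the set of those $g\in P$ that satisfy
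\begin{equation}\label{eq:G}
g_i(ab)=g_i(a)\,g_{i+|a|}(b)\qquad\text{for all }i,a,b.
\end{equation}
In the language of \cite{Sierra}, these are the automorphisms of the
$\ZZ$-algebra $\bigoplus_{i,j}A_{j-i}$. Taking $a=1$ and $b=g_i^{-1}(1)$ in
\eqref{eq:G} shows that $g_i(1)=1$.

\begin{lemma}\label{lem:group}
The set $G$ is a subgroup of $P$, and $s(G)=G$. If $\tau$ is a twisting system of
$A$, then the elements $c_n:=s^n(\tau)\,\tau^{-1}$, for $n\in\ZZ$, lie in $G$ and
satisfy
\begin{equation}\label{eq:c}
c_0=e,\qquad (c_n)_0=\tau_n,\qquad s^j(c_i)\,c_j=c_{i+j}.
\end{equation}
\end{lemma}

\begin{proof}
Given graded products $\star$ and $\diamond$ on the graded vector space $A$, say
that $g\in P$ \emph{carries $\star$ to $\diamond$} if
\[
g_i(a\star b)=g_i(a)\diamond g_{i+|a|}(b)\qquad\text{for all }i,a,b.
\]
In that case $s^n(g)$ also carries $\star$ to $\diamond$ (replace $i$ by $i+n$),
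and $g^{-1}$ carries $\diamond$ to $\star$ (replace $a$ and $b$ by $g_i^{-1}(a)$
and $g_{i+|a|}^{-1}(b)$). If $h$ carries $\diamond$ to a third product, then $hg$
carries $\star$ to that product (apply $h_i$).

Now $G$ consists of the sequences that carry the product of $A$ to itself, so it
is a subgroup with $s(G)=G$. By \eqref{eq:tau}, both $\tau$ and $s^n(\tau)$ carry
$\cdot_\tau$ to the product of $A$, so $c_n\in G$. Finally, $c_0=\tau\tau^{-1}=e$,
$(c_n)_0=\tau_n\tau_0^{-1}=\tau_n$, and
$s^j(c_i)\,c_j=s^{i+j}(\tau)\,s^j(\tau)^{-1}\,s^j(\tau)\,\tau^{-1}=c_{i+j}$.
\end{proof}

Let $R$ be the Hopf algebra of \emph{representative functions} on the abstract
group $G$, that is, the finite dual of $\kk G$ \cite[\S9.1]{Montgomery}. Its
elements are the functions $f\colon G\to\kk$ that are matrix coefficients of
finite-dimensional representations. The product is pointwise, and
\[
\sum f_{(1)}(g)f_{(2)}(h)=f(gh),\qquad \vps(f)=f(e),\qquad S(f)(g)=f(g^{-1}).
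\]
Since $s$ is an automorphism of $G$, the map $f\mapsto f\circ s$ is a Hopf algebra
automorphism of $R$. Hence the skew Laurent ring
\[
K:=R\rtimes\ZZ=\bigoplus_{i\in\ZZ}R\,t^i,\qquad t^if=(f\circ s^i)\,t^i,
\]
is a Hopf algebra, with $\Delta(ft^i)=\sum f_{(1)}t^i\otimes f_{(2)}t^i$,
$\vps(ft^i)=f(e)$ and $S(ft^i)=t^{-i}S(f)$.

The group $G$ acts linearly on each finite-dimensional space $A_n$ through
$g\mapsto g_0$. This makes $A_n$ a right $R$-comodule, whose coaction
$a\mapsto\sum a_{(0)}\otimes a_{(1)}\in A_n\otimes R$ is determined by
\begin{equation}\label{eq:R}
\sum a_{(0)}\,a_{(1)}(g)=g_0(a)\qquad\text{for all }g\in G.
\end{equation}
The resulting coaction of $R$ on $A$ need not be multiplicative, because of the
shift of index in \eqref{eq:G}. The variable $t$ supplies this shift.

\begin{proposition}\label{prop:coaction}
The formula $\delta(a)=\sum a_{(0)}\otimes a_{(1)}t^{|a|}$ defines a graded
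coaction of $K$ on $A$.
\end{proposition}

\begin{proof}
The map $R\to K$, $f\mapsto ft^n$, is a coalgebra map, so $\delta$ makes each
$A_n$ a $K$-comodule. We have $\delta(1)=1\otimes1$, because $g_0(1)=1$ for all
$g\in G$. Next,
\[
\delta(a)\delta(b)
=\sum a_{(0)}b_{(0)}\otimes a_{(1)}\,(b_{(1)}\circ s^{|a|})\,t^{|a|+|b|},
\qquad
\delta(ab)=\sum (ab)_{(0)}\otimes(ab)_{(1)}\,t^{|a|+|b|}.
\]
The two coefficients of $t^{|a|+|b|}$ lie in $A\otimes R$, which embeds in the
space of functions $G\to A$. By \eqref{eq:R}, their values at $g$ are
$g_0(a)\,g_{|a|}(b)$ and $g_0(ab)$. These agree by \eqref{eq:G}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{2-cocycles via evaluation}\label{sect:cocycle}

We begin with the standard facts on cocycle twists; see
\cite[Theorem 1.6]{Doi}, \cite[\S7.7]{Radford} and \cite{Schauenburg}. A (right)
\emph{2-cocycle} on a Hopf algebra $H$ is a bilinear form $\sigma$ on $H$ that has
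a convolution inverse $\sigma^{-1}$ and satisfies
$\sigma(x,1)=\sigma(1,x)=\vps(x)$ and
\begin{equation}\label{eq:cocycle}
\sum\sigma(x_{(1)}y_{(1)},z)\,\sigma(x_{(2)},y_{(2)})
=\sum\sigma(x,y_{(1)}z_{(1)})\,\sigma(y_{(2)},z_{(2)}).
\end{equation}
Let $A$ be an $H$-comodule algebra. Keep the coalgebra $H$ and the comodule $A$ as
they are, and give them the products
\[
x\cdot_\sigma y=\sum\sigma^{-1}(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,
\sigma(x_{(3)},y_{(3)}),
\qquad
a\cdot_\sigma b=\sum a_{(0)}b_{(0)}\,\sigma(a_{(1)},b_{(1)}).
\]
This yields a Hopf algebra $H^\sigma$ and an $H^\sigma$-comodule algebra
$A_\sigma$, with the following properties.
\begin{enumerate}
\item[(\textbf{C1})] The identity functor, with the tensor structure
$v\otimes w\mapsto\sum v_{(0)}\otimes w_{(0)}\,\sigma(v_{(1)},w_{(1)})$, is a
monoidal equivalence $\comod(H)\to\comod(H^\sigma)$. It takes $A$ to $A_\sigma$.
\item[(\textbf{C2})] The form $\sigma^{-1}$ is a 2-cocycle on $H^\sigma$, and
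twisting $H^\sigma$ and $A_\sigma$ by it gives back $H$ and $A$.
\item[(\textbf{C3})] If $p\colon L\to H$ is a Hopf algebra map, then
$p^*\sigma:=\sigma\circ(p\otimes p)$ is a 2-cocycle on $L$ with inverse
$p^*(\sigma^{-1})$, and $p$ is also a Hopf algebra map
$L^{p^*\sigma}\to H^\sigma$. If the coaction of $H$ on $A$ comes from one of $L$
through $p$, then $A_{p^*\sigma}=A_\sigma$.
\end{enumerate}

We now return to the algebra $A$ and the coaction $\delta\colon A\to A\otimes K$ of
Section \ref{sect:K}.

\begin{proposition}\label{prop:cocycle}
Let $\tau$ be a twisting system of $A$, and let $c_i\in G$ be as in Lemma
\ref{lem:group}. Then
\[
\sigma(ft^i,f't^j):=f(e)\,f'(c_i)\qquad(f,f'\in R,\ i,j\in\ZZ)
\]
defines a 2-cocycle on $K$, and $A_\sigma=A^\tau$.
\end{proposition}

\begin{proof}
Replacing $c_i$ by $c_i^{-1}$ in the formula gives a convolution inverse of
$\sigma$. Clearly $\sigma(x,1)=\vps(x)$, and $\sigma(1,x)=\vps(x)$ because
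$c_0=e$. For $x=ft^i$, $y=f't^j$ and $z=f''t^l$, the left and right sides of
\eqref{eq:cocycle} are, respectively,
\begin{align*}
\sum f_{(1)}(e)\,f'_{(1)}(e)\,f''(c_{i+j})\cdot f_{(2)}(e)\,f'_{(2)}(c_i)
&=f(e)\,f'(c_i)\,f''(c_{i+j}),\\
\sum f(e)\,f'_{(1)}(c_i)\,f''_{(1)}\big(s^j(c_i)\big)\cdot
f'_{(2)}(e)\,f''_{(2)}(c_j)
&=f(e)\,f'(c_i)\,f''\big(s^j(c_i)\,c_j\big).
\end{align*}
They are equal by \eqref{eq:c}, so $\sigma$ is a 2-cocycle. With
$a_{(1)},b_{(1)}\in R$ as in \eqref{eq:R}, the product of $A_\sigma$ is
\begin{align*}
a\cdot_\sigma b
&=\sum a_{(0)}b_{(0)}\,\sigma\big(a_{(1)}t^{|a|},b_{(1)}t^{|b|}\big)
=\sum a_{(0)}b_{(0)}\,a_{(1)}(e)\,b_{(1)}(c_{|a|})\\
&=a\,(c_{|a|})_0(b)=a\,\tau_{|a|}(b)=a\cdot_\tau b.\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

It remains to pass from $K$ to the universal quantum group. This step is formal,
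and works for any coacting Hopf algebra.

\begin{lemma}[cf.\ {\cite[Theorem 2.2.3]{HNUVVW}}]\label{lem:universal}
Let $\delta$ be a graded coaction of a Hopf algebra $K$ on a locally finite
$\ZZ$-graded algebra $A$, and let $\pi\colon\uaut(A)\to K$ be the induced map. For
every 2-cocycle $\sigma$ on $K$, there is a Hopf algebra isomorphism
$\uaut(A)^{\pi^*\sigma}\cong\uaut(A_\sigma)$ that identifies the two coactions on
$A_\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal C(A,K)$ be the category of triples $(H,\rho,p)$, where $\rho$ is a
graded coaction of a Hopf algebra $H$ on $A$, and $p\colon H\to K$ is a Hopf
algebra map with $(\id\otimes p)\rho=\delta$. A morphism
$(H,\rho,p)\to(H',\rho',p')$ is a Hopf algebra map $u\colon H\to H'$ with
$(\id\otimes u)\rho=\rho'$ and $p'u=p$.

The triple $(\uaut(A),\rho_A,\pi)$ is an initial object. Indeed, given
$(H,\rho,p)$, exactly one $u\colon\uaut(A)\to H$ satisfies
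$(\id\otimes u)\rho_A=\rho$, and then $pu=\pi$ because both maps induce $\delta$.
For the same reason, $\uaut(A_\sigma)$ with its universal coaction gives an
initial object of $\mathcal C(A_\sigma,K^\sigma)$.

By (\textbf{C3}), twisting defines a functor
\[
\mathcal C(A,K)\longrightarrow\mathcal C(A_\sigma,K^\sigma),\qquad
(H,\rho,p)\longmapsto(H^{p^*\sigma},\rho,p),\qquad u\longmapsto u;
\]
here $u$ remains a Hopf algebra map because $u^*({p'}^*\sigma)=p^*\sigma$. By
(\textbf{C2}), twisting by $\sigma^{-1}$ is an inverse functor. An isomorphism of
categories preserves initial objects, so $(\uaut(A)^{\pi^*\sigma},\rho_A,\pi)$ is
also initial in $\mathcal C(A_\sigma,K^\sigma)$. The isomorphism between these two
initial objects is the one required.
\end{proof}

We use Zhang's theorem in the following form
\cite[Theorem 3.5]{Zhang} (see also \cite[Corollary 1.3]{Sierra}): if $A$ and $B$
are connected graded algebras with $A_1\neq0$, and $\grmod(A)$ is equivalent to
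$\grmod(B)$, then $B\cong A^\tau$ as graded algebras for some twisting system
$\tau$ of $A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both algebras are locally finite. If $A_1=B_1=0$, then $A=B=\kk$ and there is
nothing to prove. Otherwise, since the statement is symmetric, we may assume that
$A_1\neq0$, and then that $B=A^\tau$ by Zhang's theorem.

Propositions \ref{prop:coaction} and \ref{prop:cocycle} give a graded coaction of
$K$ on $A$ and a 2-cocycle $\sigma$ on $K$ with $A_\sigma=B$. Let
$\pi\colon\uaut(A)\to K$ be the induced map, and put $\omega=\pi^*\sigma$. Then
$A_\omega=B$ by (\textbf{C3}). By (\textbf{C1}) and Lemma \ref{lem:universal},
there are monoidal equivalences
\[
\comod(\uaut(A))\longrightarrow\comod(\uaut(A)^\omega)
\longrightarrow\comod(\uaut(B)).
\]
The first takes the comodule algebra $A$ to $A_\omega$, and the second takes
$A_\omega$ to $B$ with its universal coaction.
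\end{proof}

Once the twisting system is given, the argument uses only local finiteness. It
therefore also proves the following statement, obtained for $m$-homogeneous
algebras in \cite[\S5]{HNVVW}.

\begin{Cor}
For every twisting system $\tau$ of a locally finite $\ZZ$-graded algebra $A$,
there is a 2-cocycle $\omega$ on $\uaut(A)$ such that $A^\tau=A_\omega$ and
$\uaut(A^\tau)\cong\uaut(A)^\omega$ as Hopf algebras. \qed
\end{Cor}

\begin{remark}
In \cite{HNVVW}, the cocycle is assembled from linear functionals on Manin's
universal bialgebra. These have to be extended to the Hopf envelope, by
prescribing them on iterated antipodes and checking the defining relations
\cite[Proposition 3.7]{HNVVW}. Here their role is played by the composites of
$\pi$ with the evaluations $ft^j\mapsto f(c_i)$. No extension is needed: $G$ is a
group, so $K$ already has an antipode, and $\pi$ is defined on all of $\uaut(A)$.
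\end{remark}

\end{document}
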